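\documentclass[a4paper]{amsart}

\usepackage{amsmath, amsfonts, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}{\sc Example}
\numberwithin{equation}{section}

\newcommand{\GF}{\mathrm{GF}}

\title{Projectivities and fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A non-Desarguesian affine plane is constructed in which the identity is the only affine projectivity with three fixed points. This settles the case left open by Schleiermacher's affine version of von Staudt's theorem. The plane is coordinatised by a semifield, and it may be chosen to contain any given Desarguesian plane of characteristic two. The proof is based on a normalisation of cycles of projections. Continuum many countable planes with this property are obtained.

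\vspace{.3cm}

\noindent {\small {\it Mathematics Subject Classification} ({\it 2020}): 51A20, 51A35, 51A40, 12K10, 17A35}

\vspace{.5ex}

\noindent {\small {\it Keywords$\,$}: affine projectivity, Desargues theorem, free extension, semifield, translation plane, von Staudt's theorem}
\end{abstract}

\maketitle

\section{Introduction}
In his foundation of projective geometry, Karl von Staudt gave the central place to the fact that a projectivity of a line with three fixed points is the identity. This property characterises the Pappian planes. It is the origin of a programme, surveyed in \cite{PS81}, in which a geometry is judged by the number of points that its projectivities can fix. For projective planes the exact borderline is known. Schleiermacher, \cite{S67}, showed that a plane is Pappian as soon as only the identity fixes five points, while Barlotti, \cite{B64}, showed that in the free planes only the identity fixes six points.

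In an affine plane one composes parallel projections, and the role of the Pappus theorem is taken by the Desargues theorem. Call an affine plane $n$-\emph{regular} when the identity is the only such composite that maps a line onto itself and fixes $n$ of its points. The 2-regular planes are exactly the Desarguesian ones, and the free affine planes are 4-regular (see \cite{BSS78}). For the number in between, Schleiermacher proved that a 3-regular plane is a translation plane, and that it is Desarguesian unless its kernel is $\GF(2)$ (see \cite{S70}, and the accounts in \cite{BSS78} and \cite{PS81}). So, the affine borderline depends on the following question, which to our knowledge has remained open.
\begin{quote}
Is every 3-regular affine plane Desarguesian?
\end{quote}

We show that the answer is negative. Informally, a fixed point of a projectivity is a closed path, and a plane has few closed paths when it is built as freely as possible. The free planes are of no use here, since they have no translations. Hence, we keep the addition and build only the multiplication freely. Over $\GF(2)$, three fixed points amount to a two-dimensional space of closed paths, and we ask at which step of the construction such a space could appear. A step that adjoins a new slope closes just one dimension. A step that adjoins a new vector may close more, but the paths can then be rerouted so that they avoid this vector.

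The method of adjoining solutions to a non-associative ring without zero divisors is due to Neumann, \cite{N51}. The analysis of a configuration through its last adjoined element goes back to Hall, \cite{H43}, and it was applied to projectivities in \cite{B64} and \cite{BSS78}. What we add is the rerouting, which takes care of the closed configurations forced by the addition. None of the results quoted above is used in our proofs.

The main theorem is formulated in the next section. The planes are constructed in Sections~\ref{pairings} and~\ref{free}, and their regularity is established in Section~\ref{cycles}. In the last two sections it is shown that they are not Desarguesian and that there are many of them.

\section{Affine projectivities}\label{projectivities}
A \emph{direction} of an affine plane is a class of parallel lines. For two lines $l$ and $l'$ and a direction containing neither of them, the \emph{parallel projection} from $l$ to $l'$ sends a point to the intersection of $l'$ with the line of this direction through the point. A \emph{projectivity} of $l$ is a composite of parallel projections that starts and ends at $l$. Any two lines are connected by a parallel projection, so all the lines have isomorphic permutation groups of projectivities. Hence, it is enough to check $n$-regularity on one line.

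A \emph{translation} is a collineation that preserves every direction and is either the identity or has no fixed points. It is determined by the image of one point. A \emph{shear} in a direction $s$ is a collineation that maps every line of $s$ onto itself and fixes one of them pointwise. We say that $s$ is \emph{special} when any direction different from $s$ can be mapped to any other such direction by a shear in $s$. A \emph{semifield plane} is an affine plane that has a special direction and whose translations are transitive on points. A plane is \emph{Desarguesian} when it is the coordinate plane over a skew field.

\begin{thm}\label{main}
For every skew field $D$ of characteristic $2$ there is an affine plane $\Pi(D)$ such that the following holds.
\begin{enumerate}
\item $\Pi(D)$ is $3$-regular and it is not Desarguesian.
\item $\Pi(D)$ is a semifield plane of cardinality $\max\{|D|,\aleph_0\}$, and it contains the affine plane over $D$ as a subplane.
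\item If $\Pi(D)$ and $\Pi(D')$ are isomorphic, then so are $D$ and $D'$.
\end{enumerate}
\end{thm}

The construction itself does not depend on the characteristic. From now on, $D$ is an arbitrary skew field and $K$ is a subfield of its centre. For Theorem~\ref{main} we will take $K=\GF(2)$. A reader who wants just one counterexample may assume throughout that $D=K=\GF(2)$.

\section{Pairings and planes}\label{pairings}
A \emph{pairing} $(A,V,W)$ consists of non-zero left $D$-spaces $A$ and $W$, a non-zero $K$-space $V$, and a map
\[
A\times V\to W,\qquad (a,x)\mapsto ax,
\]
which is $D$-linear in $a$ and $K$-linear in $x$, and has \emph{no zero divisors}, i.e.\ $ax=0$ only if $a=0$ or $x=0$. We call the elements of $A$ \emph{slopes} and the elements of $V$ \emph{vectors}. Let $L_a\colon V\to W$ be the $K$-linear map $x\mapsto ax$.

A pairing is \emph{complete} when $aV=W$ and $Ax=W$ for all $a\neq 0$ and $x\neq 0$. In that case $L_a$ is a bijection for every $a\neq 0$. The \emph{plane} of a complete pairing has $V\times W$ as the set of points, and its lines are given by the equations
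\[
x=x_0\quad (\mbox{the \emph{vertical} lines})\qquad\mbox{and}\qquad y=ax+y_0.
\]
For $x\neq x'$ there is exactly one $a$ with $a(x-x')=y-y'$, so two distinct points lie on exactly one line. Two lines with different slopes $a$ and $b$ meet, since $L_{a-b}$ is a bijection. Hence, this is an affine plane, and its directions are the vertical one and one for each slope.

\begin{rem}\label{semifield}
The maps $(x,y)\mapsto(x+x_0,y+y_0)$ are translations, and the maps $(x,y)\mapsto (x,y+cx)$, for $c\in A$, are shears in the vertical direction. So, the plane of a complete pairing is a semifield plane.

It also contains the affine plane over $D$. Namely, fix $a\neq 0$ in $A$ and $w\neq 0$ in $W$, and send $(s,t)\in D^2$ to $(L_a^{-1}(sw),tw)$. This point lies on the line $y=(da)x+t_0w$ iff $t=ds+t_0$, and it lies on the line $x=L_a^{-1}(s_0w)$ iff $s=s_0$.
\end{rem}

For non-zero slopes $a$ and $b$ of a complete pairing, we call the $K$-linear bijection
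\[
b\backslash a=_{df} L_b^{-1}L_a\colon V\to V
\]
a \emph{fraction}. It sends $x$ to the unique $x'$ such that $ax=bx'$. Since the inverse of $b\backslash a$ is $a\backslash b$, the composites of fractions make a group, which we denote by $\Gamma$.

\begin{lem}\label{form}
If the line $y=0$ is identified with $V$, then each of its projectivities is of the form $x\mapsto gx+x_0$ with $g\in\Gamma$. Every element of $\Gamma$ is a projectivity of this line.
\end{lem}

\begin{proof}
Fix a slope $e\neq 0$. As the parameter $t\in V$ of a point $(x,y)$ take $x$ on a non-vertical line, and $L_e^{-1}y$ on a vertical line. A projection in the vertical direction preserves the parameter. A projection in the direction of a slope $c$ preserves $y-cx$. Up to an additive constant, this quantity is $L_{a-c}\,t$ on a line of slope $a\neq c$, and $L_e\,t$ on a vertical line. Hence, every parallel projection acts on the parameter as a fraction followed by the addition of a constant, which gives the first claim.

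For the second claim, project $y=0$ vertically to $y=ax$, then in the direction of the slope $0$ to $y=bx$, and then vertically back to $y=0$. The result is $b\backslash a$.
\end{proof}

\begin{example}\label{desargues}
A skew field $F$ with its multiplication is a complete pairing $(F,F,F)$ over its prime field. Its plane is the plane over $F$, and its fractions are the left multiplications by non-zero elements. By Lemma~\ref{form}, every projectivity is of the form $x\mapsto rx+x_0$. Therefore, the Desarguesian planes are 2-regular.
\end{example}

We will transform composites of fractions by the following two rules.

\begin{lem}\label{rules}
Let $a$, $b$, $b'$ and $q$ be non-zero slopes.
\begin{enumerate}
\item (Merging) For every non-zero $d\in D$ we have $(b'\backslash db)\circ(b\backslash a)=b'\backslash da$.
\item (Splitting) If $b=\gamma a+q$ for some $\gamma\in K$, then
\[
b\backslash a=(q\backslash a)\circ(b\backslash q)\qquad\mbox{and}\qquad b\backslash q=1-\gamma\,(b\backslash a).
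\]
\end{enumerate}
\end{lem}

\begin{proof}
For (1), note that $L_{db}L_b^{-1}$ is the multiplication by $d$ on $W$. For (2), let $\varphi=b\backslash a$ and $\psi=b\backslash q$. From $L_q=L_b-\gamma L_a$ we obtain $\psi=1-\gamma\varphi$, so $\varphi$ and $\psi$ commute. Since $q\backslash a=\psi^{-1}\varphi$, we have $(q\backslash a)\circ\psi=\varphi$.
\end{proof}

\noindent (Splitting is a form of the familiar identity $a^{-1}(a+b)b^{-1}=b^{-1}(a+b)a^{-1}$ of associative rings.)

\section{Free extensions}\label{free}
There are two ways in which a pairing $(A,V,W)$ may fail to be complete, and for each of them we have a corresponding extension.

\vspace{1ex}

\noindent\emph{Adjoining a vector.} Let $p\in A$ be non-zero, and let $y\in W-pV$. Set
\[
V'=V\oplus Kz,\qquad W'=(W\oplus A)/D(y,-p),
\]
and let $a(v+\gamma z)$ be the class of $(av,\gamma a)$. Since $p\neq 0$, the space $W$ embeds in $W'$. We have that $pz=y$, and that
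\begin{equation}\label{pivot}
az\in W\quad\mbox{iff}\quad a\in Dp.
\end{equation}
Suppose that $a(v+\gamma z)=0$ with $a\neq 0$ and $\gamma\neq 0$. By (\ref{pivot}), $a=dp$ for some $d\neq 0$, hence $pv+\gamma y=0$, which contradicts $y\notin pV$. So $(A,V',W')$ is a pairing.

We call $p$ the \emph{pivot} of this extension, and we denote by $\lambda\colon V'\to K$ the coefficient of $z$. From (\ref{pivot}) it follows that for $a,b\in A$ and $x,x'\in V'$,
\begin{equation}\label{vector}
ax=bx'\quad\mbox{implies}\quad \lambda(x)a-\lambda(x')b\in Dp.
\end{equation}

\vspace{1ex}

\noindent\emph{Adjoining a slope.} Let $u\in V$ be non-zero, and let $y\in W-Au$. Set
\[
A'=A\oplus Dc,\qquad W'=\bigl(W\oplus (D\otimes_K V)\bigr)/D(y,-1\otimes u),
\]
and let $(a+dc)v$ be the class of $(av,d\otimes v)$. Again $W$ embeds in $W'$, and now $cu=y$. Moreover,
\begin{equation}\label{slope}
W'/W\cong D\otimes_K(V/Ku),\quad\mbox{with}\quad (a+dc)v\mapsto d\otimes(v+Ku).
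\end{equation}
Suppose that $(a+dc)v=0$ with $d\neq 0$ and $v\neq 0$. By (\ref{slope}), $v\in Ku$, hence $au+dy=0$, which contradicts $y\notin Au$. So $(A',V,W')$ is a pairing.

\vspace{1ex}

We start with the pairing
\[
A_0=D^2,\qquad V_0=K^2,\qquad W_0=A_0\otimes_K V_0,\qquad ax=a\otimes x.
\]
In one \emph{round}, we well-order all the equations $pz=y$ and $cu=y$, in the unknowns $z$ and $c$ respectively, whose coefficients $p\neq 0$, $u\neq 0$ and $y$ are present at the beginning of the round. We go through this list and adjoin a solution whenever an equation has none at that moment, taking unions at limit stages. After $\omega$ rounds, we have a well-ordered chain of pairings $(A_\alpha,V_\alpha,W_\alpha)$, continuous at limit ordinals, in which every successor is obtained by adjoining one vector or one slope.

For the rest of the paper, $(A,V,W)$ is the union of this chain. It is a complete pairing, since the coefficients of every equation are present at the beginning of some round. We denote its plane by $\Pi(K,D)$.

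The \emph{height} of a finite set of slopes and vectors is the least $\alpha$ such that the slopes belong to $A_\alpha$ and the vectors belong to $V_\alpha$. Note that a height is either zero or a successor.

\begin{lem}\label{proper}
If $\alpha$ is zero or a successor, then $V_\alpha\neq V$.
\end{lem}

\begin{proof}
Since $aV=W$ for $a\neq 0$, it suffices to find a non-zero $a\in A_\alpha$ such that $aV_\alpha\neq W_\alpha$. For $\alpha=0$ any non-zero $a$ will do. Let $\alpha=\beta+1$. Since $\dim_D A_\beta\geq 2$ and $\dim_K V_\beta\geq 2$, we have $W_\beta\neq W_\alpha$ by (\ref{pivot}) or (\ref{slope}). On the other hand, $aV_\alpha\subseteq W_\beta$ holds for the pivot if a vector is adjoined, and for every $a\in A_\beta$ if a slope is adjoined.
\end{proof}

\begin{rem}\label{cardinality}
The cardinality of $\Pi(K,D)$ is $\max\{|D|,\aleph_0\}$. No round exceeds this bound, we have $|W|\geq |D|$, and $V$ is infinite by Lemma~\ref{proper}.
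\end{rem}

\section{Cycles and their normalisation}\label{cycles}
The regularity of our planes rests on the following proposition, whose proof occupies this section.

\begin{prop}\label{fixed}
If $g\in\Gamma$ fixes two vectors that are linearly independent over $K$, then $g=1$.
\end{prop}

A \emph{cycle} of length $n\geq 1$ consists of non-zero slopes $a_i$ and $b_i$, and two-dimensional subspaces $E_i$ of $V$, indexed modulo $n$, such that the fractions $\varphi_i=b_i\backslash a_i$ give
\[
E_1\xrightarrow{\;\varphi_1\;}E_2\xrightarrow{\;\varphi_2\;}\cdots\xrightarrow{\;\varphi_{n-1}\;}E_n\xrightarrow{\;\varphi_n\;}E_1,
\]
and $\varphi_n\cdots\varphi_1$ fixes $E_1$ pointwise. The cycle is \emph{trivial} when $\varphi_n\cdots\varphi_1$ is the identity on the whole of $V$. A rotation of the indices replaces this composite by a conjugate, so it preserves both being a cycle and being trivial. The \emph{height} of a cycle is the height of the set consisting of its slopes and of bases of its subspaces.

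Proposition~\ref{fixed} says that all the cycles are trivial. We call a non-trivial cycle \emph{minimal} when it has the least height among the non-trivial cycles, and the least length among those of that height.

\begin{rem}\label{one}
A cycle of length one is trivial, since $a_1x=b_1x$ for some $x\neq 0$ implies $a_1=b_1$.
\end{rem}

\begin{lem}\label{eigen}
In a minimal cycle, $a_i\notin Kb_i$ for every $i$. Consequently, $\varphi_ix\notin Kx$ for every non-zero vector $x$.
\end{lem}

\begin{proof}
If $a_i=\gamma b_i$ with $\gamma\in K$, then $\varphi_i$ is the multiplication by $\gamma$. By Remark~\ref{one} the length is at least two, so we can replace $\varphi_i$ and $\varphi_{i+1}$ by the single fraction $b_{i+1}\backslash\gamma a_{i+1}$. This gives a shorter non-trivial cycle whose height is not greater, contrary to minimality. For the second claim, note that $\varphi_ix=\gamma x$ means $(a_i-\gamma b_i)x=0$.
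\end{proof}

The next lemma is the only place where the dimension of the subspaces matters.

\begin{lem}\label{noslope}
The height of a minimal cycle is neither zero, nor a stage at which a slope is adjoined.
\end{lem}

\begin{proof}
If the height is zero, then $a_1\otimes x=b_1\otimes\varphi_1x$ for a non-zero $x\in E_1$. Hence $a_1\in Kb_1$, which is impossible by Lemma~\ref{eigen}.

Suppose that the height is $\beta+1$, and that $A_{\beta+1}=A_\beta\oplus Dc$ is obtained by solving $cu=y$. All the subspaces of the cycle lie in $V_{\beta+1}=V_\beta$. Hence, for some $i$, the coefficients $d$ and $d'$ of $c$ in $a_i$ and $b_i$ are not both zero. By applying (\ref{slope}) to $a_ix=b_i(\varphi_ix)$, we obtain
\[
d\otimes(x+Ku)=d'\otimes(\varphi_ix+Ku)\qquad\mbox{for every } x\in E_i.
\]
Choose a $K$-linear map $f\colon D\to K$ such that $f(d)$ and $f(d')$ are not both zero. Then the linear map
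\[
x\mapsto f(d)\,x-f(d')\,\varphi_ix
\]
sends the two-dimensional space $E_i$ into the one-dimensional space $Ku$. So it vanishes at some $x\neq 0$. This forces $f(d')\neq 0$ and $\varphi_ix\in Kx$, which again contradicts Lemma~\ref{eigen}.
\end{proof}

\begin{lem}\label{novector}
The height of a minimal cycle is not a stage at which a vector is adjoined.
\end{lem}

\begin{proof}
Suppose that the height is $\beta+1$, and that $V_{\beta+1}=V_\beta\oplus Kz$ is an extension with the pivot $p$. All the slopes of the cycle lie in $A_{\beta+1}=A_\beta$. Call a subspace of $V_{\beta+1}$ \emph{new} when it is not contained in $V_\beta$, i.e.\ when $\lambda$ does not vanish on it. In two steps, we transform our cycle into a non-trivial cycle with slopes in $A_\beta$, whose subspaces lie in $V_{\beta+1}$ and are not new. Its height is at most $\beta$, which is a contradiction.

In the first step we consider every $i$ such that $a_i$ and $b_i$ are both outside $Dp$, but are linearly dependent over $K$ modulo $Dp$. For such $i$ we have $b_i=\gamma a_i+q$ with $\gamma\in K$ and $q\in Dp$, and $q\neq 0$ by Lemma~\ref{eigen}. By splitting, we may replace the arrow $\varphi_i$ by
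\[
E_i\xrightarrow{\;b_i\backslash q\;}(1-\gamma\varphi_i)E_i\xrightarrow{\;q\backslash a_i\;}E_{i+1}.
\]
The subspace in the middle is two-dimensional, as the image of $E_i$ under a fraction. It is contained in $E_i+E_{i+1}$, and hence in $V_{\beta+1}$. After all these replacements and a renumbering, we have a non-trivial cycle in which, for every $i$, either one of $a_i$ and $b_i$ is in $Dp$, or these two slopes are linearly independent over $K$ modulo $Dp$. We claim that in this cycle
\begin{equation}\label{peak}
\mbox{if $E_i$ is new, then $a_i\in Dp$ and $b_{i-1}\in Dp$.}
\end{equation}

Take $x\in E_i$ with $\lambda(x)\neq 0$. By (\ref{vector}) applied to $a_ix=b_i(\varphi_ix)$, we have that $a_i\in Kb_i+Dp$. So $a_i$ and $b_i$ are dependent modulo $Dp$, and one of them must be in $Dp$. In both cases $a_i\in Dp$. In the same way, (\ref{vector}) applied to $a_{i-1}(\varphi_{i-1}^{-1}x)=b_{i-1}x$ gives $b_{i-1}\in Ka_{i-1}+Dp$, and then $b_{i-1}\in Dp$. This proves (\ref{peak}).

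In the second step we remove the new subspaces one by one. Let $E_i$ be new. The length of the cycle is at least two by Remark~\ref{one}, and by (\ref{peak}) we have $a_i=db_{i-1}$ for some non-zero $d\in D$. By merging, we may replace
\[
E_{i-1}\xrightarrow{\;b_{i-1}\backslash a_{i-1}\;}E_i\xrightarrow{\;b_i\backslash a_i\;}E_{i+1}\qquad\mbox{by}\qquad E_{i-1}\xrightarrow{\;b_i\backslash da_{i-1}\;}E_{i+1}.
\]
The result is a non-trivial cycle with slopes in $A_\beta$ and with one new subspace less. It still satisfies (\ref{peak}), because $da_{i-1}\in Dp$ whenever $a_{i-1}\in Dp$, and $b_i$ is unchanged. After finitely many such replacements no new subspace remains.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{fixed}]
Write $g$ as a composite $\varphi_n\cdots\varphi_1$ of fractions. Let $E_1$ be spanned by the two fixed vectors, and let $E_{i+1}=\varphi_iE_i$. If $g\neq 1$, then this is a non-trivial cycle, and hence there exists a minimal one. Its height is zero or a successor, and Lemmata~\ref{noslope} and~\ref{novector} exclude all these possibilities.
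\end{proof}

\section{The failure of the Desargues theorem}\label{failure}
We have to show that one non-zero fixed vector does not suffice in Proposition~\ref{fixed}. For this we determine when two fractions are equal. The multiplication by $d\in D$ on $W$ turns every $L_a$ into $L_{da}$, and the following lemma says that no other map behaves in this way, even on two slopes.

\begin{lem}\label{nucleus}
Let $a,a'\in A$ be linearly independent over $K$, and let $\psi\colon W\to W$ be such that $\psi L_a=L_b$ and $\psi L_{a'}=L_{b'}$ for some $b,b'\in A$. Then $\psi$ is the multiplication by an element of $D$.
\end{lem}

\begin{proof}
Note that $\psi=L_bL_a^{-1}$ is $K$-linear. Let $\alpha$ be the height of $\{a,a',b,b'\}$. By Lemma~\ref{proper} there is a vector $x\notin V_\alpha$. For $x'=(a'\backslash a)x$ we have $ax=a'x'$, and by applying $\psi$, also $bx=b'x'$.

The height of $\{x,x'\}$ is greater than $\alpha$, and it is a stage at which a vector is adjoined. Let $p$ be the pivot of this extension. By (\ref{vector}), the slopes
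\[
e=\lambda(x)a-\lambda(x')a'\qquad\mbox{and}\qquad e'=\lambda(x)b-\lambda(x')b'
\]
are both in $Dp$. Since $\lambda(x)$ and $\lambda(x')$ are not both zero, we have $e\neq 0$, and so $e'=de$ for some $d\in D$. Therefore $\psi L_e=L_{e'}=dL_e$, and it remains to recall that $L_e$ is onto.
\end{proof}

\begin{example}\label{two}
Here is a non-identity projectivity with two fixed points. Let $a,a'$ be a basis of $A_0$ over $D$, and let $x$ be a non-zero vector. By completeness, there are a non-zero vector $x'$ and a non-zero slope $a''$ such that
\[
ax=a'x'\qquad\mbox{and}\qquad a''x'=a'x.
\]
Then $g=(a'\backslash a'')\circ(a'\backslash a)$ fixes $0$ and $x$, and it is a projectivity by Lemma~\ref{form}. Suppose that $g=1$. This means that $L_{a''}L_{a'}^{-1}=L_{a'}L_a^{-1}$, and if we denote this map by $\psi$, then $\psi L_a=L_{a'}$ and $\psi L_{a'}=L_{a''}$. Lemma~\ref{nucleus} gives $a'\in Da$, which is false. So $g\neq 1$.
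\end{example}

\begin{thm}\label{general}
The plane $\Pi(K,D)$ is not Desarguesian. If a projectivity of one of its lines is not the identity and has at least two fixed points, then it has exactly $|K|$ fixed points.
\end{thm}

\begin{proof}
By Example~\ref{two} the plane is not 2-regular, so by Example~\ref{desargues} it is not Desarguesian. For the second claim it is enough to consider the line $y=0$. By Lemma~\ref{form}, our projectivity is of the form $x\mapsto gx+x_0$ with $g\in\Gamma$. Since it has a fixed point and is not the identity, we have $g\neq 1$. Its fixed points make a coset of the $K$-space $\mathrm{Ker}(g-1)$. This space is non-zero by assumption, and its dimension is at most one by Proposition~\ref{fixed}.
\end{proof}

\begin{rem}
For $K=\GF(q)$ we obtain a non-Desarguesian plane that is $(q+1)$-regular. This cannot be improved for the plane of any complete pairing over $K$. By Lemma~\ref{form}, in such a plane two fixed points always come with $q$ of them, so that $q$-regularity already implies 2-regularity. This explains why the field with two elements is exceptional in Schleiermacher's theorem.
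\end{rem}

\section{From planes back to skew fields}\label{back}
It remains to show that our planes are distinguished by their skew fields.

\begin{prop}\label{recover}
If the planes $\Pi(K,D)$ and $\Pi(K',D')$ are isomorphic, then $D$ and $D'$ are isomorphic.
\end{prop}

\begin{proof}
Let $(A',V',W')$ be the pairing of the second plane, and let $\Phi$ be an isomorphism from the first plane to the second. The image of the vertical direction under $\Phi$ is special. If it is not vertical, then the second plane has two special directions, and the shears in these directions generate a group transitive on all the directions. Hence, after composing $\Phi$ with a collineation, we may assume that it maps vertical lines to vertical lines. After composing it further with a translation and a shear from Remark~\ref{semifield}, we may also assume that it maps the origin to the origin, and the line $y=0$ to the line $y=0$.

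Then $\Phi(x,y)=(\sigma x,\tau y)$ for some bijections $\sigma\colon V\to V'$ and $\tau\colon W\to W'$. These are additive, because $\Phi$ preserves the origin and conjugates translations to translations. Since $\Phi$ maps the non-vertical lines through the origin onto such lines, there is a bijection $a\mapsto\tilde a$ from $A$ to $A'$ with $\tau L_a\sigma^{-1}=L_{\tilde a}$. For $d\in D$, considered as a map on $W$, we obtain
\[
(\tau d\tau^{-1})L_{\tilde a}=\tau L_{da}\sigma^{-1}=L_{\widetilde{da}}\qquad\mbox{for every } a\in A.
\]
By Lemma~\ref{nucleus}, the map $\tau d\tau^{-1}$ is the multiplication by an element of $D'$. The same argument applies to $\Phi^{-1}$. So, the conjugation by $\tau$ is a ring isomorphism from $D$ onto $D'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Pi(D)=\Pi(\GF(2),D)$. Then (1) follows from Theorem~\ref{general}, (2) from Remarks~\ref{semifield} and~\ref{cardinality}, and (3) from Proposition~\ref{recover}.
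\end{proof}

\begin{example}
For a set $S$ of primes, let $D_S$ be the subfield of the algebraic closure of $\GF(2)$ generated by the fields $\GF(2^r)$ with $r\in S$. For a prime $r$, it contains a field with $2^r$ elements iff $r\in S$. So the fields $D_S$ are pairwise non-isomorphic, and the planes $\Pi(D_S)$ are $2^{\aleph_0}$ pairwise non-isomorphic countable affine planes, all of them 3-regular and none of them Desarguesian.
\end{example}

\end{document}
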